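# Minimal Spectral Transfers and Their Locality in Wave Turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how a conserved quantity passes between two sets of wave numbers under a wave kinetic equation. The transfer formula of Salvatore, Dematteis and Lvov (2025) is one of many that respect detailed conservation. For interactions of any order and invariants of any sign, we find the exact interval of values that such formulas can give. We then construct a minimal formula, which sends the least possible amount across every spectral gap and converges absolutely whenever the classical flux does. For four-wave systems with dispersion $|\mathbf k|^\alpha$, $\alpha<1$, in any dimension, it moves wave action by steps of bounded ratio. The sharp bound is $4$ for deep-water dispersion. In the direct cascade, the possible net energy transfers across a wide gap asymptotically fill $[1-\kappa,1]$ in units of the minimal transfer, with an explicit exponent $\kappa$. The earlier formula lies at the lower end. For the Majda–McLaughlin–Tabak model this proves that the earlier formula has the nonlocal energy "return flow" seen numerically, and shows that the kinetic equation does not require it. We also obtain the exact convergence ranges of both formulas in this model.

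## 1 Introduction

Wave turbulence describes the statistics of many weakly coupled dispersive waves, such as those on the surface and in the interior of the ocean (Hasselmann, 1962; Zakharov et al., 1992; Nazarenko, 2011). Its kinetic equation has stationary Kolmogorov–Zakharov (KZ) solutions, which carry a constant flux of energy or wave action. The flux tells us how much crosses a given scale, but not how far it travels.

Dematteis and Lvov (2023) addressed this question for three-wave systems with a formula for the transfer between two sets of modes. Salvatore, Dematteis and Lvov (2025), hereafter SDL, extended it to four, five and six waves. They evaluated it numerically for the Majda–McLaughlin–Tabak (MMT) model (Majda et al., 1997), and reported a long-range backward flow of energy in the direct cascade and very long steps in the inverse cascade. The KZ fluxes of this model were revisited by Tibone et al. (2026).

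With four or more waves, several modes lose while several others gain, and the kinetic equation does not say which feeds which. SDL divide each loss in proportion to the gains. For the action of sea waves, Webb (1978) instead paired each wave with its nearer partner, a device also used by Resio and Perrie (1991). A related ambiguity is known in fluid turbulence (Dar et al., 2001; Plunian et al., 2019).

Our aim is to measure this freedom exactly and to use it to obtain the most local transfer formula. The pairing we use within one interaction is the classical monotone coupling of Hoeffding (1940) and Fréchet (1951); see Villani (2003). What is new is the resulting formula for kinetic equations, the exact range of set-to-set transfers, and the consequences for cascades.

Section 2 treats four-wave systems and proves the bound on the steps. Section 3 proves minimality and finds the range of transfers at any order. Section 4 treats the MMT model, and Section 5 the transfer across a wide gap. Section 6 concludes.

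## 2 The Minimal Four-Wave Transfer Rate Formula

### 2.1 The Kinetic Equation as a Measure on Quartets

Consider $\dot n_{\mathbf k}=\int \mathcal I\,d\mathbf k'd\mathbf q\,d\mathbf q'$ in $\mathbb R^d$, where

$$
\mathcal I=4\pi|V|^2n_{\mathbf k}n_{\mathbf k'}n_{\mathbf q}n_{\mathbf q'}\Big(\frac1{n_{\mathbf k}}+\frac1{n_{\mathbf k'}}-\frac1{n_{\mathbf q}}-\frac1{n_{\mathbf q'}}\Big)\delta(\mathbf k+\mathbf k'-\mathbf q-\mathbf q')\,\delta(\omega_{\mathbf k}+\omega_{\mathbf k'}-\omega_{\mathbf q}-\omega_{\mathbf q'}). \tag{2.1}
$$

The kernel $|V|^2$ is symmetric within each pair and under exchange of the pairs. In this section $\omega>0$, and the invariant is action ($\rho=1$) or energy ($\rho=\omega$). The SDL formula for the transfer from $A$ to $B$ is

$$
P_{A\to B}=-2\int_Ad\mathbf k\int_Bd\mathbf q\int d\mathbf k'd\mathbf q'\;W\,\mathcal I,\qquad W=W^{\rm pr}=\frac{\rho_{\mathbf k}\rho_{\mathbf q}}{\rho_{\mathbf q}+\rho_{\mathbf q'}}. \tag{2.2}
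$$

We call it the **proportional formula**.

Label the waves of a resonant quartet so that $\omega_1\le\omega_2\le\omega_3\le\omega_4$. The interacting pairs are then the inner pair $\{2,3\}$ and the outer pair $\{1,4\}$. We write

$$\Delta=\omega_2-\omega_1=\omega_4-\omega_3 .$$

Each sorted quartet occurs eight times in (2.1), so symmetrization gives, for a test function $\phi$,

$$
\frac{d}{dt}\int\phi\, n\,d\mathbf k=\int\sigma\,(\phi_1+\phi_4-\phi_2-\phi_3)\,d\mu . \tag{2.3}
$$

Here $\mu$ is the measure $2|\mathcal I|$ on sorted quartets, and $\sigma$ is the sign of $n_1^{-1}+n_4^{-1}-n_2^{-1}-n_3^{-1}$. If $\sigma=1$, the inner waves are **donors** and the outer waves are **receivers**. If $\sigma=-1$, the roles are reversed.

### 2.2 Derivation of the Transfer Rate Formula

A **rule** assigns to each quartet, measurably, nonnegative amounts $T_{ij}$ that pass directly from donors to receivers. The amounts involving wave $i$ must sum to $\rho_i$. Writing the inner index first, the general solution is

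$$
T_{21}=\theta\rho_1,\qquad T_{31}=(1-\theta)\rho_1,\qquad T_{24}=\rho_2-\theta\rho_1,\qquad T_{34}=\rho_3-(1-\theta)\rho_1, \tag{2.4}
$$

where $\theta\in[0,1]$ is an arbitrary measurable function of the quartet.

The **gross transfer** $G_{A\to B}$ is the $\mu$-integral of the amounts passing from donors in $A$ to receivers in $B$. The **net transfer** $P_{A\to B}$ is the $\mu$-integral of the net amount that a quartet sends from $A$ to $B$. It has the form (2.2), with $W$ the amount exchanged by $\mathbf k$ and $\mathbf q$. That integral converges absolutely exactly when $G_{A\to B}$ and $G_{B\to A}$ are finite, and it then equals their difference.

The proportional formula corresponds to $\theta=\rho_2/(\rho_2+\rho_3)$. The **minimal formula** corresponds to $\theta=1$:

$$
T_{21}=\rho_1,\qquad T_{31}=0,\qquad T_{24}=\rho_2-\rho_1,\qquad T_{34}=\rho_3 . \tag{2.5}
$$

Equivalently, it is (2.2) with the weight

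$$
W^{\min}=\begin{cases}\min(\rho_{\mathbf k},\rho_{\mathbf q}),&(\omega_{\mathbf k}-\omega_{\mathbf k'})(\omega_{\mathbf q}-\omega_{\mathbf q'})>0,\\[2pt] (\rho_{\mathbf k}-\rho_{\mathbf q'})_+,&(\omega_{\mathbf k}-\omega_{\mathbf k'})(\omega_{\mathbf q}-\omega_{\mathbf q'})<0,\end{cases} \tag{2.6}
$$

where $t_+=\max(t,0)$ and the two values are averaged at a tie. The name is justified in Section 3.

### 2.3 Properties

Every rule gives a transfer that is additive in each set, is antisymmetric, and vanishes for $A=B$. By (2.3), every rule also reproduces the classical flux when $B$ is the complement of $A$. These properties, which SDL list for their formula, therefore do not select it.

The minimal amounts (2.5) are also linear in $\rho$. The shift $\omega\to\omega+c$, which leaves (2.1) unchanged, simply adds $c$ times the action transfer to the energy transfer. The proportional amounts lack this property.

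From now on, $p=1/\alpha$ whenever $\omega=|\mathbf k|^\alpha$.

**Theorem 1 (bounded steps).** *Let $\omega=|\mathbf k|^\alpha$ with $0<\alpha<1$, in any dimension. Let $R>1$ be the unique root of $(2R-1)^p=1+2R^p$. Every resonant quartet satisfies*

$$
\frac{\omega_2}{\omega_1}\le R,\qquad \frac{\omega_4}{\omega_3}\le2-\frac1R\le R,\qquad \frac{\Delta}{\omega_2}\le2\alpha\Big(\frac{\omega_2}{\omega_3}\Big)^{p-1}. \tag{2.7}
$$

*Hence, for any kernel and any spectrum, isotropic or not, the minimal formula exchanges action only between wave numbers whose moduli differ by a factor of at most $R^p$. No rule satisfies a smaller bound on the resonant manifold. If $\alpha\ge1$ and $d\ge2$, no rule satisfies any such bound.*

**Proof.** Since $\mathbf k_4=\mathbf k_2+\mathbf k_3-\mathbf k_1$, the triangle inequality gives

$$
(\omega_3+\Delta)^p-\omega_3^p\le\omega_1^p+\omega_2^p. \tag{2.8}
$$

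By convexity, the left side does not increase if $\omega_3$ is replaced by $\omega_2$. With $t=\omega_1/\omega_2$ we obtain $(2-t)^p-t^p\le2$. This function of $t$ decreases strictly from $2^p>2$ to $0$ on $[0,1]$. Thus $R$ is unique and $t\ge1/R$.

Next, $\omega_4/\omega_3\le1+\Delta/\omega_2=2-t$. The left side of (2.8) is at least $p\,\omega_3^{p-1}\Delta$ and the right side is at most $2\omega_2^p$, which gives the last bound. By (2.5), action passes only between waves $1$ and $2$, or between $3$ and $4$.

Under any rule, wave $1$ must exchange with wave $2$ or $3$. The collinear quartet $(-1,R^p,R^p,1+2R^p)$ is resonant, so the bound is sharp.

Finally, let $\alpha\ge1$ and $d\ge2$. Choose $\mathbf k_1,\mathbf k_4$ with frequencies $t$ and $2-t$, where $0<t<1$. Concavity gives $|\mathbf k_1+\mathbf k_4|\le t^p+(2-t)^p\le2$, so $\mathbf k_1+\mathbf k_4$ is a sum of two unit vectors. This is a resonant quartet with $\omega_2/\omega_1=1/t$, which is arbitrarily large. ∎

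For $\alpha=1/2$ we have $R=2$ and $R^p=4$. The extremal quartet $(-1,4,4,9)$ is the familiar one of Phillips (1960). The bound applies both to the MMT model and to Hasselmann's equation for deep-water waves.

### 2.4 Scale Invariant Solutions

Let $V$ be rotation invariant and homogeneous of degree $-\beta$, following the sign convention that SDL use for the MMT model. Let $n=\omega^{-x}$ with $x>1$. Strict convexity of $\omega^x$ gives $\sigma=1$ whenever $\Delta>0$.

When all frequencies are multiplied by a common factor, $\mu$ scales with exponent $p(3d-2\beta)-1-3x$. The KZ exponents for energy and action are

$$
x_E=p\,(d-2\beta/3),\qquad x_N=x_E-1/3 .
$$

At the KZ spectrum of $\rho=\omega^\gamma$, with $\gamma=1$ or $0$, we therefore have

$$
d\mu=e^{-\gamma\tau}\,d\tau\,d\nu,\qquad \tau=\ln\omega_3, \tag{2.9}
$$

where $\nu$ is a measure on quartets normalized to $\omega_3=1$. The factor $e^{-\gamma\tau}$ cancels the scaling of $T_{ij}$. All quantities under a $\nu$-integral refer to the normalized quartet. Put

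$$
\lambda=\ln\frac{\omega_2}{\omega_1},\qquad L=\ln\frac{\omega_3}{\omega_2},\qquad \eta=\ln\frac{\omega_4}{\omega_3},
$$

and note that $\eta<\lambda$ when $\Delta>0$.

Consider the two sides of a gap,

$$
A=\{|\mathbf k|<K\},\qquad B=\{|\mathbf k|>1\},\qquad g=\alpha\ln(1/K)\ge0. \tag{2.10}
$$

A step of length $t$ in $\ln\omega$ joins $A$ and $B$ for a set of $\tau$ of length $(t-g)_+$. Call a rule scale invariant if $\theta$ does not depend on $\tau$. For such a rule,

$$
\begin{aligned}
G_{A\to B}&=\int\big[T_{34}(\eta-g)_++T_{24}(L+\eta-g)_+\big]\,d\nu,\\
G_{B\to A}&=\int\big[T_{21}(\lambda-g)_++T_{31}(L+\lambda-g)_+\big]\,d\nu .
\end{aligned} \tag{2.11}
$$

At $g=0$ the difference is the classical flux,

$$
\Pi=\int\big(\rho_1\ln\omega_1+\rho_4\ln\omega_4-\rho_2\ln\omega_2-\rho_3\ln\omega_3\big)\,d\nu. \tag{2.12}
$$

It is positive for energy because $\omega\ln\omega$ is convex, and negative for action because $\ln\omega$ is concave. These signs are known (Zakharov et al., 1992).

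## 3 Spectral Transfers in Kinetic Equations of Any Order

### 3.1 Rules for General Invariants

An $N$-wave process with signs $s_i=\pm1$ has the weak form

$$
\frac d{dt}\int\phi\,n\,d\mathbf k=\int\mathcal R\sum_is_i\phi_i\;d\mathbf k_1\cdots d\mathbf k_N,\qquad
\mathcal R\propto|V|^2\prod_in_i\,\sum_i\frac{s_i}{n_i}\;\delta\Big(\sum_i s_i\mathbf k_i\Big)\delta\Big(\sum_i s_i\omega_i\Big).
$$

Let $\mu$ be the measure $|\mathcal R|$. Several processes are handled by adding their measures.

Let $\rho$ be any real collision invariant, so that $\sum_is_i\rho_i=0$ on the resonant manifold. It need not have a definite sign, so momentum is included. The increments $u_i=s_i\rho_i\operatorname{sgn}\mathcal R$ sum to zero. Donors are the waves with $u_i<0$, receivers those with $u_i>0$, and $M$ is the total amount given.

A rule is a measurable nonnegative matrix $T_{ij}$, from donor $i$ to receiver $j$, with row sums $|u_i|$ and column sums $u_j$. Gross and net transfers are defined as before. The five- and six-wave formulas of SDL use $T_{ij}=|u_i|u_j/M$.

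### 3.2 Minimality

Fix any measurable real function $\ell(\mathbf k)$ as a measure of scale. Order the donors by increasing $\ell$, breaking ties by index, and lay their amounts end to end as intervals $Z_i\subset[0,M]$. Do the same for the receivers, obtaining intervals $Z'_j$. The minimal rule is

$$
T^{\min}_{ij}=|Z_i\cap Z'_j|. \tag{3.1}
$$

For four waves and $\ell=\ln\omega$ this is (2.5). Let $F_-(a)$ and $F_+(a)$ be the amounts given and received, in one interaction, by the waves with $\ell\le a$.

**Theorem 2 (minimality).** *Let $a\le a'$, $A=\{\ell\le a\}$ and $B=\{\ell>a'\}$. Every rule satisfies*

$$
G_{A\to B}\ge\int\big(F_-(a)-F_+(a')\big)_+d\mu,\qquad G_{B\to A}\ge\int\big(F_+(a)-F_-(a')\big)_+d\mu. \tag{3.2}
$$

1. *The minimal rule attains both bounds for all $a\le a'$. It is the only rule that does so in every interaction, up to redistribution among waves of equal $\ell$.*
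2. *It minimizes $\int\sum_{ij}T_{ij}\,c(|\ell_i-\ell_j|)\,d\mu$ for every convex nondecreasing $c$ with $c(0)=0$.*
3. *For $a=a'$, its transfer formula converges absolutely if and only if the classical flux $\int(F_-(a)-F_+(a))\,d\mu$ does. If that flux does not converge absolutely, no rule has both gross transfers finite.*

**Proof.** In one interaction, the donors in $A$ give $F_-(a)$ and the receivers outside $B$ accept only $F_+(a')$. Any excess must go to $B$, which is the first bound. Under (3.1) the donors in $A$ occupy $[0,F_-(a)]$ and the receivers in $B$ occupy $[F_+(a'),M]$, so equality holds. Exchanging donors and receivers gives the second bound.

If both equalities hold in an interaction, the amount passing from $\{\ell\le a\}$ to $\{\ell\le a'\}$ is $\min(F_-(a),F_+(a'))$ for all real $a,a'$. This fixes the joint distribution of donor and receiver scales, proving (1).

The quantity $(|\ell_i-\ell_j|-t)_+$ is the length of the set of $a$ for which the step joins $\{\ell\le a\}$ and $\{\ell>a+t\}$. Integrating (3.2) over $a$ therefore proves (2) for $c=(\,\cdot-t)_+$. Every admissible $c$ is a positive superposition of these functions.

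For $a=a'$, the two bounds sum to $\int|F_-(a)-F_+(a)|\,d\mu$, proving (3). ∎

### 3.3 The Exact Range of the Net Transfer

Now let $A$ and $B$ be arbitrary disjoint measurable sets. In one interaction, let $u_A^-$ and $u_A^+$ be the amounts given and received by the waves in $A$, and likewise for $B$. Define

$$
U(A,B)=\min\{u_A^-,\;u_B^+,\;M-u_A^+-u_B^-\}.
$$

**Theorem 3 (range).** *If $U(A,B)$ and $U(B,A)$ are $\mu$-integrable, the values of $P_{A\to B}$ over all rules form exactly the interval*

$$
\Big[-\int U(B,A)\,d\mu,\ \int U(A,B)\,d\mu\Big]. \tag{3.3}
$$

**Proof.** Let $C$ be the complement of $A\cup B$. In one interaction, a rule gives a nonnegative $3\times3$ table $t_{XY}$ of amounts sent from $X$ to $Y$, with prescribed row and column sums. Conversely, any such table comes from a rule, obtained by splitting each cell proportionally.

Put $z=t_{AB}-t_{BA}$. Then $z\le u_A^-$ and $z\le u_B^+$, and

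$$
M-u_A^+-u_B^--z=t_{AC}+t_{CB}+t_{CC}\ge0 .
$$

Hence $z\le U(A,B)$. Take a table maximizing $z$, and suppose that all three inequalities are strict. Then some cell $XY$ among $AC$, $CB$, $CC$ is positive.

If $t_{BA}>0$, moving a small amount from $BA$ and $XY$ to $BY$ and $XA$ increases $z$. So $t_{BA}=0$.

Now $t_{AB}<\min(u_A^-,u_B^+)$, so there are positive cells $AY'$ with $Y'\ne B$ and $X'B$ with $X'\ne A$. Moving a small amount from these to $AB$ and $X'Y'$ increases $z$ unless $X'Y'=BA$. It follows that $t_{AC}=t_{CB}=0$ and that $t_{AA},t_{BB},t_{CC}>0$. Moving a small amount from these three cells to $AB$, $BC$ and $CA$ increases $z$, a contradiction.

Thus the maximum is $U(A,B)$. A maximizer can be chosen measurably, as the first optimal basic solution in a fixed list of bases of this linear program. Exchanging $A$ and $B$ gives the minimum. Convex combinations of the two extreme rules give the values in between. ∎

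For complementary sets, (3.3) reduces to a point, the classical flux. A triad has a single donor or a single receiver, so its rule is unique. The three-wave results of Dematteis and Lvov (2023) are therefore free of this ambiguity.

## 4 Application: The Cascades of the Majda–McLaughlin–Tabak Model

### 4.1 The Rate of Resonant Quartets

Take $d=1$, $0<\alpha<1$ and $V=|k_1k_2k_3k_4|^{-\beta/4}$. SDL use $\alpha=1/2$ and $\beta=1/4$. As usual, we discard the trivial resonances, on which the integrand vanishes.

For $\Delta>0$, convexity gives $|k_1|+|k_4|>|k_2|+|k_3|$. Since $k_1+k_4=k_2+k_3$, the signs of $k_1$ and $k_4$ are opposite. Then $|k_2+k_3|=|k_4|-|k_1|>|k_3|-|k_2|$, so $k_2$ and $k_3$ both have the sign of $k_4$. Hence

$$
\omega_4^p=\omega_1^p+\omega_2^p+\omega_3^p,\qquad \omega_4=\omega_2+\omega_3-\omega_1 .
$$

Set $\omega_3=1$ and $\omega_2=\epsilon\in(0,1]$. The function $\omega_1^p+\epsilon^p+1-(1+\epsilon-\omega_1)^p$ is negative at $\omega_1=0$ and positive at $\omega_1=\epsilon$. Its derivative is $p(\omega_1^{p-1}+\omega_4^{p-1})>0$, so it has exactly one root. For $\alpha=1/2$ the root is $\omega_1=\epsilon/(1+\epsilon)$.

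We use $d|k|=p\,\omega^{p-1}d\omega$, integrate out both delta functions, and count the two signs of $k_4$. This gives $d\nu=r(\epsilon)\,d\epsilon$, with

$$
r(\epsilon)=16\pi p^3\,\frac{(\omega_1\epsilon\,\omega_4)^{p-1-p\beta/2-x}}{\omega_1^{p-1}+\omega_4^{p-1}}\,\big(\omega_1^x+\omega_4^x-\epsilon^x-1\big). \tag{4.1}
$$

For $x>1$ this is positive and continuous on $(0,1]$. As $\epsilon\to0$, the relation $(1+\Delta)^p-1=\epsilon^p+\omega_1^p$ yields

$$
\eta\sim\Delta\sim2\alpha\epsilon^p,\qquad \lambda\sim2\alpha\epsilon^{p-1},\qquad r\sim32\pi p^2x\,\epsilon^m,\qquad m=3p-2-p\beta-2x. \tag{4.2}
$$

At the two KZ spectra, $m_E=p-2+p\beta/3$ and $m_N=m_E+2/3$.

### 4.2 Convergence of the Transfer Formulas

**Theorem 4.** *Consider either KZ spectrum with $x>1$, that is, $\beta<\frac32(1-\alpha)$ for energy and $\beta<\frac32-2\alpha$ for action. The transfer of the cascading invariant across $|k|=1$ converges absolutely if and only if the following condition holds.*

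| Cascade | Proportional formula | Minimal formula |
|---|---|---|
| Energy | $\beta>-3$ | $\beta>3\alpha-6$ |
| Action | $\beta>\alpha-3$ | $\beta>4\alpha-6$ |

*No rule has a larger range than the minimal one. Outside its range, the proportional formula has infinite gross transfers in both directions across every gap.*

**Proof.** Only $\epsilon\to0$ matters in (2.11). There $L=\ln(1/\epsilon)$.

For the minimal formula at $g=0$, the sum of the two brackets is of order $\epsilon^pL$ for energy and $\epsilon^{p-1}$ for action. Convergence is equivalent to $m_E+p+1>0$ and $m_N+p>0$, respectively.

For the proportional formula and any fixed $g$, each bracket is of order $\epsilon L$ for energy and $L$ for action. Convergence is equivalent to $m_E+2>0$ and $m_N+1>0$, respectively.

These four inequalities are those in the table. Optimality follows from Theorem 2. ∎

The minimal range is strictly larger for every $\alpha<1$. For energy, its endpoint agrees with the known locality condition for the collision integral (Zakharov et al., 2001; Tibone et al., 2026, where $\beta$ has the opposite sign).

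The case $\alpha=1/2$, $\beta=-3$ has the dispersion and homogeneity of gravity waves. There the proportional formula fails to converge absolutely for both cascades, while the minimal formula converges for both.

### 4.3 Transport of Action

SDL found numerically that the action transfer across a gap is negative and monotone in $K$, while the transfer between narrow adjacent bands is positive. Both features can be proved, and both persist under the minimal formula.

**Proposition 1.** *Consider the action KZ spectrum with $x_N>1$.*

1. *In any system of Section 2.4, and for any scale invariant rule with finite gross transfers, the action transfer across the gap (2.10) is nonpositive and nonincreasing in $K$.*
2. *In the MMT model with $\beta>\alpha-3$, the action transfer from $\{e^{-w}<\omega<1\}$ to $\{1<\omega<e^w\}$ is positive for small $w>0$, under both formulas.*

**Proof.** For action, $T_{21}=T_{34}=\theta$ and $T_{31}=T_{24}=1-\theta$. Since $\eta<\lambda$, (2.11) gives

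$$
P_{A\to B}=-\int\Big[\theta\,\big|(\eta,\lambda)\cap(g,\infty)\big|+(1-\theta)\,\big|(L+\eta,L+\lambda)\cap(g,\infty)\big|\Big]d\nu ,
$$

which proves (1).

In (2), a step of length $t$ joins the two bands for a set of $\tau$ of length $\min(t,2w-t)_+$. The lengths $L+\eta$ and $L+\lambda$ are bounded away from zero on $0<\epsilon\le1$, so these steps do not contribute for small $w$. The remaining steps carry the constant amount $\theta=1/2$ or $1$.

By (4.2), the forward steps with $w/2<\eta<w$ contribute at least a constant times $w^{1+(m_N+1)/p}$. The backward steps need $\lambda<2w$, and contribute $O(w^{1+(m_N+1)/(p-1)})$. Since $m_N+1>0$, the forward steps dominate. ∎

The long steps of action reported by SDL do not persist. By Theorem 1, the minimal formula has no step of ratio greater than $4$ when $\alpha=1/2$.

## 5 Locality Quantifications

### 5.1 Energy Transfer Across a Wide Gap

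We return to the systems of Section 2.4, in any dimension, with $0<\alpha<1$. Write $\hat{\mathbf k}=\mathbf k/|\mathbf k|$. We assume that on resonant quartets with $|\mathbf k_3|=1$,

$$
|V|^2=|\mathbf k_2|^{b}\big[h(\hat{\mathbf k}_1,\hat{\mathbf k}_2,\hat{\mathbf k}_3)+o(1)\big]\quad\text{uniformly as }|\mathbf k_2|\to0, \tag{5.1}
$$

where $h\ge0$ is continuous. Define

$$
J=\int h\,\big[\hat{\mathbf k}_3\cdot(\hat{\mathbf k}_2-\hat{\mathbf k}_1)\big]_+^2\,d\Omega_1d\Omega_2d\Omega_3,\qquad \kappa=p\,(b+2d+2)-1-2x_E .
$$

For $d=1$ the angular integrals are sums over signs.

**Theorem 5.** *Assume (5.1), $J>0$, $x_E>1$ and $\kappa>0$. At the energy KZ spectrum, consider the net energy transfer $P(K)$ across the gap (2.10).*

1. *The minimal formula has no backward transfer for $K<R^{-p}$, and*
$$P^{\min}(K)\sim\frac{8\pi p\,x_EJ}{\kappa^2}\,K^{\alpha\kappa}\qquad(K\to0).$$
2. *For small $K$, the values of $P(K)/P^{\min}(K)$ over all rules, scale invariant or not, form an interval. Its endpoints tend to $1-\kappa$ and $1$ as $K\to0$.*
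3. *The proportional formula satisfies $P^{\rm pr}(K)/P^{\min}(K)\to1-\kappa$.*

**Proof.** Let $g>\ln R$. By Theorem 1, only the steps $2\to4$ and $3\to1$ can cross the gap. They do so for $\tau$ in

$$S=(-\eta,\,L-g)\qquad\text{and}\qquad S'=(0,\,L+\lambda-g),$$

respectively. For energy, $T_{24}=\Delta+(1-\theta)\omega_1$ and $T_{31}=(1-\theta)\omega_1$. The backward step therefore vanishes for $\theta=1$, and for any rule

$$
P=P^{\min}+\int d\nu\;\omega_1\int d\tau\,(1-\theta)\big(\mathbf 1_{S\setminus S'}-\mathbf 1_{S'\setminus S}\big),\qquad P^{\min}=\int\Delta\,(L+\eta-g)_+\,d\nu. \tag{5.2}
$$

Since $\theta$ is arbitrary, $P$ ranges exactly over $[P^{\min}-X,\;P^{\min}+Y]$, where

$$
X=\int\omega_1|S'\setminus S|\,d\nu,\qquad Y=\int\omega_1|S\setminus S'|\,d\nu .
$$

The Appendix shows that

$$
H(t):=\int_{L>t}\Delta\,d\nu\sim Ce^{-\kappa t},\qquad C=\frac{8\pi p\,x_EJ}{\kappa}. \tag{5.3}
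$$

Only quartets with $L>g-\ln R$ contribute to (5.2). On these, (2.7) gives the following uniformly as $g\to\infty$, for some $e_g\to0$:

$$
\eta<\lambda\le e_g,\qquad \frac{\omega_1\lambda}{\Delta}\to1,\qquad \frac{\omega_1\eta}{\Delta}\le\omega_1\to0 .
$$

It follows that $P^{\min}$ lies between $\int_g^\infty H$ and $\int_{g-e_g}^\infty H$. Thus $P^{\min}\sim Ce^{-\kappa g}/\kappa$, which is (1).

From the definitions of $S$ and $S'$,

$$
\lambda\,\mathbf 1_{L>g}\le|S'\setminus S|\le\lambda\,\mathbf 1_{L>g-e_g},\qquad |S\setminus S'|\le\eta\,\mathbf 1_{L>g-e_g}.
$$

Hence $X\sim Ce^{-\kappa g}\sim\kappa P^{\min}$ and $Y=o(P^{\min})$, which proves (2).

For the proportional rule, $1-\theta=1/(1+\omega_2)$ tends to $1$ uniformly on the contributing quartets. So (5.2) gives $P^{\rm pr}=P^{\min}-(1+o(1))X+O(Y)$, which is (3). ∎

When $\kappa>1$, the kinetic equation therefore does not determine even the sign of the distant energy transfer. The proportional formula gives asymptotically the most negative value that any rule allows. By Theorem 2, the part of the distant transfer that no rule can avoid is purely forward.

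### 5.2 The MMT Model and Gravity Waves

For the MMT model, (5.1) holds with $b=-\beta$ and $h=1$. Thus $J=8$ and

$$
\alpha\kappa=2-\alpha+\beta/3 .
$$

For $\alpha=1/2$, the condition $\kappa>1$ is $\beta>-3$. So $P^{\rm pr}(K)$ is negative for small $K$ throughout its convergence range $-3<\beta<3/4$. It is continuous in $K$ by (2.11) and positive at $K=1$ by (2.12), so it changes sign. This proves the existence of the crossing that SDL located numerically.

At their value $\beta=1/4$, with $n=|k|^{-5/6}$, we have $\kappa=19/6$ and

$$
P^{\min}(K)\sim\frac{7680\pi}{361}\,K^{19/12},\qquad P^{\rm pr}(K)\sim-\frac{13}{6}\,P^{\min}(K).
$$

The gross transfers follow from (2.11) and (4.2). Within the ranges of Theorem 4, their orders as $K\to0$ are:

| Gross transfer | Proportional formula | Minimal formula |
|---|---|---|
| Energy, forward | $K^{1+\beta/3}$ | $K^{2-\alpha+\beta/3}$ |
| Energy, backward | $K^{1+\beta/3}$ | $0$ for $K<R^{-p}$ |
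| Action, either direction | $K^{1+(\beta-\alpha)/3}$ | $0$ for $K<R^{-p}$ |

For deep-water gravity waves, $d=2$, $\alpha=1/2$, $\beta=-3$ and $x_E=8$. Geogjaev and Zakharov (2017) found that, for two long and two short waves, $V$ behaves as $|\mathbf k_2|^2|\mathbf k_3|$ times a nonzero trigonometric polynomial in the angles. Taking their result as (5.1) gives $b=4$ and $\kappa=3$. Theorem 5 then gives $P^{\min}\propto K^{3/2}$ and $P^{\rm pr}\sim-2P^{\min}$.

### 5.3 Short Steps and Wide Quartets

A short step can occur in a wide quartet, and its rate then depends on distant modes. The same distinction is familiar in fluid turbulence (Domaradzki and Rogallo, 1990). Theorem 1 therefore does not say that forcing placed a factor of $4$ away has no influence.

A measure of that influence which is independent of the rule is the share of the flux (2.12) carried by quartets with $|k_4/k_1|>1/K$. In the MMT model the integrand of (2.12) is asymptotic to $\Delta L$ for energy and to $-\lambda$ for action. By (4.2), the two shares are of order

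$$
K^{2-\alpha+\beta/3}\ln(1/K)\qquad\text{and}\qquad K^{2+(\beta-4\alpha)/3}.
$$

At the SDL parameters the exponents are $19/12$ and $17/12$. The gross proportional transfers, on which SDL base their estimate of the necessary scale separation, decay only with exponents $13/12$ and $11/12$.

## 6 Conclusions

We have described all transfer formulas built from direct exchanges between donors and receivers, and identified the most local one.

- For any order of interaction and any real invariant, the possible net transfers between two disjoint sets form the interval (3.3).
- The minimal formula minimizes both gross transfers across every gap. It converges absolutely exactly when the classical flux does, which in the MMT model is a strictly larger range than that of the proportional formula.
- For four-wave systems with $\alpha<1$, it moves action by steps of bounded ratio, with sharp bound $4$ for deep-water dispersion.
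- The nonlocal return flow of energy is a provable feature of the proportional formula and is absent from the minimal one. The local return flow of action occurs in both.

The minimal formula is selected by its optimality, not by the dynamics, since all rules represent the same kinetic equation. A feature of a cascade can be attributed to that equation alone only if it holds under every rule. Theorems 2 and 3 provide the means to check this.

## 7 Appendix: The Rate of Wide Quartets at Power Law Solutions

**Proposition 2.** *Under the hypotheses of Theorem 5, the asymptotic relation (5.3) holds.*

**Proof.** Write $x=x_E$. Fix $\omega_3=1$, a small $\omega_2=\epsilon$, and the directions of $\mathbf k_1,\mathbf k_2,\mathbf k_3$. Put $\xi=\hat{\mathbf k}_3\cdot(\hat{\mathbf k}_2-\hat{\mathbf k}_1)$. All error terms below are uniform in the directions.

After eliminating $\mathbf k_4$, the resonance condition is $f(\omega_1)=0$, where

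$$
f(v)=v+|\mathbf k_2+\mathbf k_3-v^p\hat{\mathbf k}_1|^\alpha-\epsilon-1,\qquad 0\le v\le\epsilon .
$$

Strict subadditivity of $|\mathbf k|^\alpha$ gives $f(0)<0$. Also,

$$
f'(v)=1+O(\epsilon^{p-1}),\qquad f(\epsilon)=\alpha\epsilon^p\xi+O(\epsilon^{2p}).
$$

A root therefore exists exactly when $f(\epsilon)\ge0$. It is unique, and $\Delta=\epsilon-\omega_1=f(\epsilon)(1+o(1))$. Setting $\Delta=0$ when there is no root, we have in all cases

$$
\Delta=\alpha\epsilon^p\big(\xi_++o(1)\big). \tag{7.1}
$$

The frequency delta function contributes the factor $1/f'=1+o(1)$.

Next, $n_1n_2n_3n_4=\epsilon^{-2x}(1+o(1))$. Since $x>1$ and $0\le\epsilon^x-\omega_1^x\le x\epsilon^{x-1}\Delta$,

$$
\omega_1^x+\omega_4^x-\epsilon^x-1=x\Delta\,(1+o(1)).
$$

We now use $d\mu=2|\mathcal I|$, the volume element $d\mathbf k=p\,\omega^{pd-1}d\omega\,d\Omega$, and (5.1). They give

$$
d\nu=8\pi p^3x\,\epsilon^{2pd-2+pb-2x}\,\Delta\,\big(h+o(1)\big)\,d\epsilon\,d\Omega_1d\Omega_2d\Omega_3 .
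$$

Multiplying by $\Delta$, inserting (7.1) and integrating over the directions yields

$$
\Delta\,d\nu=8\pi p\,x\,\big(J+o(1)\big)\,\epsilon^{\kappa-1}d\epsilon .
$$

The condition $L>t$ is $\epsilon<e^{-t}$. Integration over this range gives (5.3). ∎
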